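\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\sub}[1]{\par\vspace{6pt}\textbf{#1}\hspace*{0.5em}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\NN}{\mathfrak N}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\w}{\mathsf w}
\newcommand{\pM}{\partial M}
\newcommand{\inv}{^{-1}}
\newcommand{\sa}{^{\mathrm{sa}}}
\newcommand{\gr}{^{\mathrm{gr}}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\smatr}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
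\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Elliptic boundary problems for differential operators.\\
Stable homotopy classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify families of elliptic boundary problems up to stable homotopy,
where homotopies must stay among differential operators of a fixed order $m$
with normal differential boundary conditions.
The order, the compact manifold of dimension $n\geq2$, and the compact parameter space are arbitrary.
Both self-adjoint and general problems are treated.
This solves the stable form of Gelfand's classification problem for such complex systems.
In order one, every family is stably homotopic, in an essentially unique way,
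to a family of Dirac operators with infinite mass boundary conditions.
In every order we find all additive homotopy invariants.
Unlike the pseudo-differential classification, the answer depends on $m$.
\end{abstract}

\tableofcontents

\section*{Preface}
\addcontentsline{toc}{section}{Preface}

In 1960 Gelfand \cite{Ge} posed two problems about elliptic systems of differential equations
with boundary conditions: to find their homotopy invariants, and to express the index through them.
The second problem was solved by Atiyah, Bott, and Singer \cite{AS,AB1}.
This paper is about the first one.

\sub{Pseudo-differential homotopies.}
The proofs of the index theorem enlarge the class of operators.
Once pseudo-differential operators are admitted, the stable homotopy classes of elliptic boundary problems
on a manifold $M$ form the group $K^0(T^*(M\setminus\pM))$, whatever the order;
see Savin, Schulze, and Sternin \cite{SSS}.
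The homotopies used there leave the class of differential operators.
They do not tell when two differential problems can be deformed into each other,
or which invariants occur in a given order.

\sub{Differential homotopies.}
Here one has to deform matrix polynomials of a fixed degree, keeping both ellipticity
and the Shapiro--Lopatinskii condition.
The classifications known to us concern two independent variables or special classes of systems;
see, for instance, \cite{LS,Ch}.
One feature of polynomial symbols, their parity, has been studied within the pseudo-differential theory;
see Savin and Sternin \cite{SS} and the work of Gilkey cited there.

\sub{Self-adjoint problems.}
Families of Dirac operators with self-adjoint local boundary conditions were studied in \cite{KN,GL,Yu}.
Prokhorova \cite{P1,P2} treated all first order self-adjoint problems on a surface.
She deformed them to problems for Dirac operators,
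computed the $K^1$-valued index of a family from a vector bundle over the boundary,
and proved that every additive homotopy invariant vanishing on invertible families is a function of the index.
Ivanov \cite{Iv} then proved an index theorem for first order self-adjoint problems in any dimension.
His deformations are pseudo-differential, so they give no classification of differential problems.
Prokhorova's deformation to Dirac operators does not exist in dimension three
(see Section~\ref{sec:ex}).

\sub{Classification.}
We show that it does exist, in every dimension, after adding copies of one fixed problem.
The same stabilization makes the classification computable in every order,
for self-adjoint and for general problems.
We do not address the unstable classification, or systems with real coefficients.

\section{Introduction}

\sub{Conventions.}
We fix a compact Riemannian manifold $M$ of dimension $n\geq2$.
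It need not be orientable, and its boundary may be empty.
The parameter space $X$ is compact Hausdorff. The order is $m\geq1$. We put
\[ k=\lfloor m/2\rfloor,\qquad Z=X\times M,\qquad Y=X\times\pM. \]
Let $V$ be the lift of $T^*M$ to $Z$, and write $V|_Y=V'\oplus\R\nu$, where $\nu$ is the inward unit conormal.
Unit sphere bundles are denoted by $SV$, $SV'$, and so on.
Operators act on sections of complex Hermitian bundles.
In a \emph{family} of problems all data are smooth along $M$
and depend continuously on $x\in X$ in the $C^\infty$-topology.

\sub{Boundary problems.}
Let $t$ be the distance to $\pM$, and let $D=-i\nabla_{\partial/\partial t}$ for a unitary connection $\nabla$.
A \emph{problem of order $m$} is a differential operator $A$ of order $m$ on sections of a bundle $E$,
with a \emph{normal} boundary condition
\begin{equation}\label{eq:bc}
 \sum_{i\leq j}B_{ji}\,(D^iu|_{\pM})=0,\qquad j=0,\dots,m-1.
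\end{equation}
Here $B_{ji}$ is a differential operator on $\pM$ of order at most $j-i$,
and $B_{jj}$ is a bundle map onto some bundle, possibly zero.
Conditions with the same solutions are identified. We put $L_j=\Ker B_{jj}$.
For $m=1$ this is an arbitrary local condition $u|_{\pM}\in L_0$.
A problem is \emph{elliptic} if $A$ is elliptic and the Shapiro--Lopatinskii condition holds.

There are two cases. In the \emph{self-adjoint case} the problem equals its formal adjoint.
In the \emph{graded case} we consider a general problem, with $A$ acting from $E^0$ to $E^1$.
We identify it with the self-adjoint problem for $\smatr{0&A^*\\A&0}$ on $E=E^0\oplus E^1$,
with the given condition on $E^0$ and the adjoint condition on $E^1$.

\sub{Dirac problems.}
A \emph{Dirac triple} $(E,c,J)$ consists of a bundle $E$ over $Z$,
a linear map $c$ from $V$ to Hermitian endomorphisms of $E$ with $c(\xi)^2=|\xi|^2$,
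and a Hermitian involution $J$ of $E|_Y$ anticommuting with all $c(\xi)$.
In the graded case $c$ and $J$ are off-diagonal.
A \emph{Dirac problem} is a formally self-adjoint first order operator with symbol $c$,
with the \emph{infinite mass} boundary condition
\[ Ju=ic(\nu)u \quad\text{on }\pM. \]
We denote by $\Dir\sa(X,M)$ and $\Dir\gr(X,M)$ the Grothendieck groups
of isomorphism classes of Dirac triples in the two cases.

\sub{The standard problem.}
For even $m$, let $\delta_0$ be the Dirichlet problem for $\Delta^k$ on the trivial line bundle $C$.
For odd $m$, let $C$ be the complex Clifford algebra bundle of $V\oplus\R\e$, where $\e$ is an extra unit vector.
Left multiplication by $\xi\in V$ and by $\e$ gives a Dirac triple $(C,c,J)$.
Let $\delta_0$ be a formally self-adjoint operator with symbol $|\xi|^{2k}c(\xi)$, with the conditions
\[ D^ju=0\ \ (j<k),\qquad JD^ku=ic(\nu)D^ku\qquad\text{on }\pM. \]
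For both parities the \emph{standard problem} is $\delta=\smatr{0&\delta_0\\ \delta_0&0}$ on $C\oplus C$.
It does not depend on $x$, and it serves in both the self-adjoint and the graded case.

Families $\gamma,\gamma'$ of elliptic problems on the same bundle are \emph{stably homotopic}
if, for some $N$, the families $\gamma\oplus N\delta$ and $\gamma'\oplus N\delta$ are homotopic
through elliptic problems of order $m$.
Families on possibly different bundles are \emph{stably equivalent}
if this holds up to a unitary isomorphism of the stabilized bundles.
We denote by $\Ell\sa_m(X,M)$ and $\Ell\gr_m(X,M)$ the Grothendieck groups of families
of elliptic problems of order $m$, taken up to homotopy and unitary isomorphism.

\sub{Reduction to Dirac problems.}
The first result holds in both cases.

\textbf{Theorem \ref{thm:A}.}
\textit{For every family $\gamma$ of first order elliptic problems there is $N$ such that
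$\gamma\oplus N\delta$ is homotopic to a family of Dirac problems.
Two families of Dirac problems that are stably homotopic are stably homotopic through Dirac problems.}

\sub{Classification of self-adjoint problems.}
Put
\[ \Sigma=SV\cup S(V|_Y\oplus\R\e),\qquad P=\Sigma/\{\pm1\}. \]
The fibers of $P\to Z$ are $\R P^{n-1}$ over interior points and $\R P^{n}$ over $Y$.
Let $\widehat P$ be obtained from $P$ by collapsing, in each fiber over $Y$,
the projective line through $\nu$ and $\e$ to a point. Put
\[ \K_m=\Dir\sa(X,M)\ \text{ for odd }m,\qquad
   \K_m=K^0(Z)\oplus K^0(\widehat P)\ \text{ for even }m. \]

\textbf{Theorem \ref{thm:B}.}
\textit{Families $\gamma$ of self-adjoint elliptic problems of order $m$ have an additive invariant
$\kappa(\gamma)\in\K_m$ with the following properties.
\begin{enumerate}
\item Two families are stably equivalent if and only if they have the same $\kappa$
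and isomorphic bundles $L_0,\dots,L_{k-1}$ over $Y$.
\item Given $\mu\in\K_m$ and arbitrary bundles $L_0,\dots,L_{k-1}$ over $Y$,
there is a family with these bundles and with $\kappa=\mu+N\kappa(\delta)$ for some $N$.
\end{enumerate}
In particular, $\Ell\sa_m(X,M)\cong\K_m\oplus K^0(Y)^{k}$.}

\sub{Classification of general problems.}
Let $K^0(P\to Z)$ be the relative $K$-group of the projection $P\to Z$,
that is, the $K^0$-group of its mapping cylinder modulo $P$.

\textbf{Theorem \ref{thm:C}.}
\textit{There are isomorphisms}
\[ \Ell\gr_m(X,M)\cong
\begin{cases}
\Dir\gr(X,M)\oplus K^0(Y)^{m-1}, & m\text{ odd},\\
K^0(Z)\oplus K^0(P\to Z)\oplus K^0(Y)^{m-1}, & m\text{ even}.
\end{cases} \]

\sub{Universality.}
By the last two theorems, every additive invariant of homotopy and isomorphism with values in an Abelian group
is given by a unique homomorphism on the listed groups.
No vanishing on invertible families is assumed.

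For a spin$^c$ manifold the groups $\Dir$ are ordinary $K$-groups (Proposition~\ref{prop:spin}).
For example, in even dimension
\[ \Ell\sa_1(X,M)\cong K^0(X\times M)\oplus K^0(X\times\pM). \]
On an oriented surface the two coordinates may be taken to be the classes of the bundles
$\mathcal E^-$ and $\mathcal F$ of \cite{P2}.

\sub{The method.}
We convert a boundary symbol of order $m$ into a bounded self-adjoint Toeplitz operator.
This places polynomial symbols inside a flexible class of \emph{formal symbols}.
If a polynomial symbol is coupled to a deformed multiple of $\delta$,
then taking the Schur complement produces a new formal symbol on the original bundle.
The main point is that every formal symbol is a limit of such Schur complements.
The coupling keeps the order $m$, and it does not change the boundary condition,
because on $\pM$ it contains only tangential derivatives.
The density statement follows from the Stone--Weierstrass theorem for type~I $C^*$-algebras.
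What remains is $K$-theory.

Several ingredients are borrowed.
Realizing rational matrix functions as Schur complements is a classical device \cite{Be},
akin to the linearization in \cite{AB2}.
Order reduction and Wiener--Hopf boundary symbols come from Boutet de Monvel \cite{BdM}.
That a boundary condition extends the symbol over a disc is the idea of Atiyah and Bott \cite{AB1}.
The relation between Clifford modules and the $K$-theory of real projective bundles
is due to Karoubi \cite{K1,K3}; Appendix~\ref{app:cl} derives the form we need from his periodicity theorem.

\section{Boundary problems and their symbols}\label{sec:symb}

The two cases are treated together. In the graded case all bundles and subbundles are graded,
the Hermitian objects ($A$, $a$, $\sigma$, $J$, $s$, $Q$ below) are off-diagonal,
and changes of variables preserve the grading.
If $\pM$ is empty, all data over $Y$ are void.

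\sub{Green's formula.}
Let $\tr u=(u,Du,\dots,D^{m-1}u)|_{\pM}$.
Let $\NN$ be the nilpotent algebra of $m\times m$ matrices of differential operators on $E|_{\pM}$
whose $(j,i)$ entry has order at most $j-i$ and vanishes for $j\leq i$.
Using right inverses of the $B_{jj}$, one rewrites \eqref{eq:bc} as
\[ \tr u\in\LL=(1+\beta)\,C^\infty(\LL_0),\qquad \LL_0=L_0\oplus\dots\oplus L_{m-1},\quad \beta\in\NN. \]
Conversely, every such $\LL$ is a normal condition.

Let $A$ be formally self-adjoint with principal symbol $a$, and let $\sigma=a(\nu)$ be invertible.
Green's formula reads
\[ \bra{Au,v}-\bra{u,Av}=i\bra{\g\tr u,\tr v},\qquad \g=\g^*=\g_0(1+\n),\quad \n\in\NN, \]
where $\g_0$ has $\sigma$ on the antidiagonal and zeros elsewhere.
The involution $\beta^\dagger=\g_0\inv\beta^*\g_0$ preserves $\NN$, and $\n^\dagger=\n$. We have
\[ (1+\beta)^*\g=\g_0(1+\beta^\dagger)(1+\n). \]
Hence the annihilator of $\LL$ with respect to $\g$ is again a normal condition,
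and its $j$-th bundle is $(\sigma L_{m-1-j})^\perp$.
In particular, a self-adjoint problem satisfies
\begin{equation}\label{eq:nd}
 L_{j}=(\sigma L_{m-1-j})^\perp,\qquad j=0,\dots,m-1.
\end{equation}
Conversely, \eqref{eq:nd} and the vanishing of $\g$ on $\LL$ imply self-adjointness.

By \emph{normal data} we mean an invertible Hermitian endomorphism $\sigma$ of $E|_Y$
and subbundles $L_j$ satisfying \eqref{eq:nd}.
The bundles $L_0,\dots,L_{k-1}$ are arbitrary.
For odd $m$, the bundle $L_k$ is Lagrangian for the form $\bra{\sigma\,\cdot,\cdot}$.
These determine the remaining $L_j$.

\sub{Symbols.}
Replace in these definitions differential operators of order at most $d$
by homogeneous polynomials of degree $d$ on $V$ or $V'$, with merely continuous coefficients.
The result is a \emph{symbol} $p=(a,\LL)$.
Thus $a$ is a Hermitian homogeneous polynomial of degree $m$ on $V$, with $a(\nu)$ invertible,
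and $\LL(\eta)=(1+\beta(\eta))\LL_0$ is Lagrangian for $\g(\eta)$, $\eta\in V'$.
If $a(\eta+\tau\nu)=\sum a_l(\eta)\tau^l$, then $\g(\eta)_{ji}=a_{i+j+1}(\eta)$.
Note that $\g(\eta)$ \emph{does not involve} $a_0(\eta)$.

For $\eta\in SV'_y$ the \emph{model operator} is
\[ A(\eta)=a(\eta+D\nu)\colon\ \D(\eta)=\{u\in H^m(\R_+,E_y):\tr u\in\LL(\eta)\}\longrightarrow L^2(\R_+,E_y). \]
It is symmetric. The symbol is \emph{elliptic} if $a$ is invertible on $SV$ and all $A(\eta)$ are bijective.

If $a$ is invertible, then injectivity of $A(\eta)$ suffices.
Indeed, the Cauchy data of the solutions decaying at $+\infty$ and at $-\infty$ form complementary isotropic subspaces,
so both have half the dimension.
Injectivity then makes $\LL(\eta)$ complementary to the first subspace,
and $a(\eta+D\nu)$ maps $H^m$ onto $L^2$.
In particular, a general problem is elliptic exactly when the corresponding graded problem is.

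\sub{Linear coordinates.}
Fix normal data. The bundle $\sign(\g_0)\LL_0$ is Lagrangian for $\g_0$.
It is transversal to $\LL_0$, because $\bra{\g_0v,\sign(\g_0)v}>0$ for $v\neq0$.
Let $\Pi_0$ be the projection onto $\LL_0$ along it.
This is a block diagonal $m\times m$ matrix, and $\Pi_0^\dagger=1-\Pi_0$.

\begin{lem}\label{lem:coord}
Let $A$ be formally self-adjoint with $a(\nu)=\sigma$.
The formula $\LL=(1+\n)^{-1/2}(1+\beta)C^\infty(\LL_0)$ is a bijection between
the self-adjoint conditions for $A$ with the given normal data and the real vector space
\[ \{\beta\in\NN:\ \beta=(1-\Pi_0)\beta\Pi_0=-\beta^\dagger\}. \]
The same holds for symbols.
\end{lem}

\begin{proof}
The root $h=(1+\n)^{1/2}$ is a finite binomial series, and $h^*\g_0h=\g_0h^2=\g$.
So $\LL$ is isotropic for $\g$ exactly when $h\LL$ is isotropic for $\g_0$.
Write $h\LL=(1+\beta')C^\infty(\LL_0)$ with $\beta'\in\NN$.
The operator $\Pi_0(1+\beta')$ is unipotent on $C^\infty(\LL_0)$.
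Hence $h\LL$ is the graph of a unique $\beta=(1-\Pi_0)\beta\Pi_0\in\NN$.
The graph is isotropic exactly when $(1-\Pi_0)(1+\beta^\dagger)(1+\beta)\Pi_0=\beta^\dagger+\beta$ vanishes.
\end{proof}

\begin{prop}\label{prop:symb}
Taking the principal symbol is a bijection from homotopy classes of families of elliptic problems on $E$
to homotopy classes of elliptic symbols on $E$.
The same holds for Dirac problems and Dirac triples.
\end{prop}

\begin{proof}
The data $a$, $(L_j)$, $\beta$ are successively sections of smooth fiber bundles,
and ellipticity is an open condition.
The usual smoothing (compare \cite[Appendix A]{P2}) therefore deforms a symbol,
or a homotopy relative to smooth ends, to one that is smooth along $M$.
For a smooth symbol choose operators with principal symbols $a$ and $\beta$, using connections.
Replace the first by its formally self-adjoint part.
Apply $\beta\mapsto\frac12(1-\Pi_0)(\beta-\beta^\dagger)\Pi_0$ to the second.
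By Lemma~\ref{lem:coord} this gives a family with the prescribed symbol.
In the coordinates $(A,\beta)$ all such families form a convex set.
For Dirac triples one smooths $c$ and then $J$.
\end{proof}

\sub{Stable bijections.}
We shall meet several kinds of structures on a bundle $E$ over $Z$.
Each kind has direct sums, homotopies (structures over $X\times[0,1]$),
and a distinguished structure $\delta$ on $C\oplus C$.
Our maps between kinds respect these and commute with unitary isomorphisms.
Such a map $\Phi$ is a \emph{stable bijection} if, for every $E$, it induces a bijection on the direct limit,
under addition of $\delta$, of the sets of homotopy classes of structures on $E\oplus(C\oplus C)^N$.
A stable bijection induces an isomorphism of Grothendieck groups.
We write $\simeq$ for homotopy. The following condition is sufficient.

\begin{itemize}
\item[$(*)$] Let $(X,X_0)$ be any compact pair, $f$ a structure over $X$, and $f|_{X_0}=\Phi(p_0)$.
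Then there are $N$ and $p$ over $X$ with $\Phi(p)\simeq f\oplus N\delta$ and $p|_{X_0}\simeq p_0\oplus N\delta$.
\end{itemize}

Indeed, the pair $(X,\emptyset)$ gives surjectivity, and $(X\times[0,1],X\times\{0,1\})$ gives injectivity.

\section{Reduction to order zero}\label{sec:formal}

\sub{Wiener--Hopf operators.}
Let $H=L^2(\R_+)$. For a continuous function $f(\tau)$ on the circle $\R\cup\{\infty\}$,
let $T(f)$ be the compression of $f(D)$ to $H$.
The operators $R=T(f)+(\text{compact})$ form the Toeplitz algebra $\T$.
We write $\widehat R=f$, and denote by $\T_0$ the ideal given by $\widehat R(\infty)=0$.
The circle is also parametrized by $\tau=\tan\theta$, $|\theta|\leq\pi/2$.

Recall that $T(f)T(f')=T(ff')$ if $f'$ is bounded and holomorphic in the lower half-plane. Put
\[ \rho=T\big((1+i\tau)\inv\big),\qquad \rho^{1/2}=T\big((1+i\tau)^{-1/2}\big). \]
Then $\rho^j\colon H\to H^j_0$ is inverse to $(1+\partial_t)^j$,
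and $\rho^*\colon H\to H^1$ is inverse to $1-\partial_t$.
The operator $1-2\rho$ is the unilateral shift, with cokernel spanned by $\varphi=\sqrt2\,e^{-t}$.

\sub{Formal symbols.}
Fix normal data. For even $m$ put $J=\sigma$, $\psi_\theta=1$, and $g=1$.
For odd $m$ let $\Pi$ be the projection onto $L_k$ along the complementary Lagrangian $\sign(\sigma)L_k$, and put
\[ \Gamma=2\Pi-1,\quad J=i\sigma\Gamma,\quad \psi_\theta=e^{i\theta\Gamma/2},\quad
   g=(\rho^{1/2})^*\otimes\Pi+\rho^{1/2}\otimes(1-\Pi). \]
In this case $\Pi^*\sigma=\sigma(1-\Pi)$. It follows that $J$ is Hermitian and that
\begin{equation}\label{eq:id}
 \psi_\theta^*\sigma=\sigma\psi_\theta,\quad \psi_\theta^*J=J\psi_\theta,\quad
 g^*J=Jg,\quad \sigma Dg^2=J(1-g^2).
\end{equation}
The last identity uses $\partial_t\rho=1-\rho$ and $\partial_t\rho^*=\rho^*-1$.
Moreover, $g^2$ is injective, with range $\{w\in H^1:w(0)\in L_k\}$.
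For both parities the operator $G_0=\rho^kg$ satisfies
\begin{equation}\label{eq:G0}
 \widehat G_0=(\cos\theta)^{m/2}e^{-ik\theta}\psi_\theta .
\end{equation}

Let $\Lambda=L_0\oplus\dots\oplus L_{k-1}$.
For $y\in Y$ let $\T_y$ be the algebra of operators on $(H\otimes E_y)\oplus\Lambda_y$
of the form $Q=(T(f)\oplus0)+(\text{compact})$, with $f$ matrix-valued. Again we write $\widehat Q=f$.
These algebras form a bundle $\T_\bullet$ over $Y$.

A \emph{formal symbol} consists of normal data and a pair $(s,Q)$.
Here $s$ is a Hermitian section of $\End E$ over $SV$ with $s(\nu)=\sigma$,
and $Q$ is a self-adjoint section of $\T_\bullet$ over $SV'$. They are continuous and satisfy
\begin{equation}\label{eq:formal}
 s(-\xi)=(-1)^ms(\xi),\qquad
 \widehat{Q(\eta)}=\psi_\theta^*\,s(\eta\cos\theta+\nu\sin\theta)\,\psi_\theta .
\end{equation}
The right-hand side of the second relation equals $J$ at both $\theta=\pm\pi/2$,
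so it is a function on the circle.
A formal symbol is \emph{elliptic} if $s$ and $Q$ are invertible.

\sub{The formal symbol of a symbol.}
Let $p=(a,\LL)$ be a symbol, not necessarily elliptic.
Fix $\eta\in SV'_y$, and write $A$, $\D$, $a(\tau)$ for $A(\eta)$, $\D(\eta)$, $a(\eta+\tau\nu)$.
Orthogonal projection maps $\LL(\eta)$ isomorphically onto $\LL_0$.
For $v\in\Lambda_y\subset\LL_0$ let $\ell v\in\D$ be the function
$e^{-t}\cdot(\text{polynomial of degree}<m)$ whose Cauchy data lie in $\LL(\eta)$ and project to $v$. Put
\[ G\colon (H\otimes E_y)\oplus\Lambda_y\to H\otimes E_y,\qquad G(h,v)=G_0h+\ell v. \]
Write $a(\tau)(1+\tau^2)^{-k}$ as $r(\tau)$ for even $m$ and as $\sigma\tau+r(\tau)$ for odd $m$.
The function $r$ is continuous on the circle. Define
\[ Q=\begin{pmatrix}Q_0&G_0^*A\ell\\ (A\ell)^*G_0&\ell^*A\ell\end{pmatrix},\qquad
   Q_0=\begin{cases}T(r),&m\text{ even},\\ J(1-g^2)+g^*T(r)g,&m\text{ odd}.\end{cases} \]
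This is a self-adjoint element of $\T_y$, norm continuous in $\eta$.
By \eqref{eq:id} and \eqref{eq:G0}, $\widehat Q=(\cos\theta)^m\psi_\theta^*a(\tan\theta)\psi_\theta$.
So $F(p)=(a|_{SV},Q)$ is a formal symbol.

\begin{prop}\label{prop:red}
The operator $G$ is injective.
The operator $Q$ is invertible if and only if $a(\tau)$ is invertible for all real $\tau$ and $A$ is bijective.
In that case $A\inv=GQ\inv G^*$.
In particular, $p$ is elliptic if and only if $F(p)$ is.
\end{prop}

\begin{proof}
The operator $G_0$ is injective with range in $H^k_0$, while $\ell v\in H^k_0$ only for $v=0$.
So $G$ is injective. We claim that
\begin{equation}\label{eq:GAG}
 \D\subset\operatorname{Im}G,\qquad\text{and}\qquad Q\,G\inv u=G^*Au\ \text{ for }u\in\D.
\end{equation}
Since $\beta$ is triangular, every $u\in\D$ is $u_0+\ell v$ with $u_0\in\D\cap H^k_0$,
and then $D^ku_0(0)\in L_k$. Write $u_0=\rho^kw$ with $w\in H^{m-k}$.

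For a polynomial $q$ of degree at most $2k$ we have
\[ \rho^{*k}q(D)\rho^kw=T\big(q(\tau)(1+\tau^2)^{-k}\big)w. \]
To see this, split a monomial as $\tau^i\tau^j$ with $i,j\leq k$,
and use $D^j\rho^k=T(\tau^j(1+i\tau)^{-k})$ and, on $H^i$, $\rho^{*k}D^i=T(\tau^i(1-i\tau)^{-k})$.
For even $m$ this gives $u_0=G_0h$ and $G_0^*Au_0=Q_0h$ with $h=w$.

For odd $m$ we also have $\rho^{*k}(1-\partial_t)^kD(1+\partial_t)^k\rho^kw=Dw$.
Hence $\rho^{*k}Au_0=\sigma Dw+T(r)w$.
Since $w(0)\in L_k$, we can write $w=g^2h'$. Put $h=gh'$. Then $u_0=G_0h$, and by \eqref{eq:id}
\[ G_0^*Au_0=g^*J(1-g^2)h'+g^*T(r)gh=Q_0h. \]
Finally, $\ell^*Au_0=(A\ell)^*u_0$ because $A$ is symmetric. This proves \eqref{eq:GAG}.

If $Q$ is invertible, then so are $\widehat Q$ and $a(\tau)$.
By \eqref{eq:GAG} $A$ is injective, hence bijective.
Conversely, let $a(\tau)$ be invertible and $A$ bijective.
Then $Q$ is Fredholm, and its range contains the range of $G^*$, which is dense.
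A self-adjoint Fredholm operator with dense range is invertible.
The formula for $A\inv$ follows from \eqref{eq:GAG}.
\end{proof}

The proposition concerns a single ordinary differential operator and does not use homogeneity.
We also record a consequence of the definition of $Q$:
\begin{equation}\label{eq:pert}
 \text{adding a constant Hermitian matrix $b$ to $a(\tau)$ keeps $G$ and adds $G^*bG$ to $Q$.}
\end{equation}

\section{Dirac symbols}\label{sec:dirac}

Let $(E,c,J)$ be a Dirac triple and $m=2k+1$.
Extend $c$ to $V|_Y\oplus\R\e$ by $c(\e)=J$.
Put $\sigma=c(\nu)$ and $\Gamma=-i\sigma J$.
Then $\Gamma$ is a Hermitian involution. It anticommutes with $\sigma$ and $J$ and commutes with $c(V')$.
Define
\[ a(\xi)=|\xi|^{2k}c(\xi),\qquad L_j=0\ \ (j<k),\qquad L_k=\Ker(\Gamma-1),\qquad \LL(\eta)=\LL_0. \]
On $\LL_0$ Green's form reduces to $\sigma$ on $L_k$, so it vanishes and $(a,\LL)$ is a symbol.
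The notation $\Gamma$, $J$ agrees with Section~\ref{sec:formal}, and $\Lambda=0$.

Let $S_+$ be the bundle over $Y$ of hemispheres $\{\eta'+\mu\e\in S(V'\oplus\R\e):\mu\geq0\}$.
Its boundary is $SV'$.

\begin{prop}\label{prop:dirac}
The operators $Q(\eta)=J(1-g^2)+g^*c(\eta)g$, $\eta\in S_+$, are invertible.
They satisfy \eqref{eq:formal} with $s=c$, and $Q(\e)=J$.
Their restriction to $SV'$ is the operator part of $F(a,\LL)$. In particular, $(a,\LL)$ is elliptic.
\end{prop}

\begin{proof}
The operator $Q(\eta)$ is the one attached in Section~\ref{sec:formal}
to $\sigma D+c(\eta)$ with the condition $\Gamma u(0)=u(0)$.
Let $\eta=\eta'+\mu\e$. The matrix $i\sigma c(\eta')$ anticommutes with $\Gamma$, and $i\sigma J=-\Gamma$.
Integration by parts therefore gives
\[ \|(\sigma D+c(\eta))u\|^2=\|Du\|^2+\|u\|^2-\bra{i\sigma c(\eta)u(0),u(0)}
   =\|Du\|^2+\|u\|^2+\mu|u(0)|^2. \]
Also $(\sigma\tau+c(\eta))^2=1+\tau^2$. By Proposition~\ref{prop:red}, $Q(\eta)$ is invertible.
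The equality $Q(\e)=J$ follows from $g^*Jg=Jg^2$.
Finally, $a(\eta+\tau\nu)(1+\tau^2)^{-k}=\sigma\tau+c(\eta)$ for $\eta\in SV'$.
\end{proof}

Thus $\delta_0$ and $\delta$ are elliptic for odd $m$.
For even $m$ the formal symbol of $\delta_0$ is $s=1$, $Q=1$.

\section{Approximation}\label{sec:approx}

\sub{Couplings, shears, and words.}
A \emph{coupling} from a bundle $E$ to a bundle $E'$ is a homogeneous polynomial $b$ of degree $m$ on $V$,
with continuous coefficients in $\Hom(E,E')$, such that $b(\eta+\tau\nu)=b(\eta)$ over $Y$.

Extend $\nu$ to the section $\bar\nu=\chi(t)\,dt$ of $V$, where $\chi$ is a cut-off function on a collar.
Let $\lambda$ be a section of $V^*$ with $\lambda(\bar\nu)=0$.
A \emph{shear} of $\delta_0$ is obtained by substituting $\xi+\lambda(\xi)\bar\nu$ for $\xi$
in the polynomial of $\delta_0$, keeping $\LL=\LL_0$.
Multiplication by $e^{i\lambda(\eta)t}$ preserves the domain of the model operator of $\delta_0$
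and conjugates it to the model operator of the shear.
So a shear is an elliptic symbol, and scaling $\lambda$ deforms it to $\delta_0$.
At a given $y\in Y$ the restriction of $\lambda$ to $V'_y$ can be arbitrary.

A \emph{word} on $E$ is an expression
\[ \w=b_0\,\delta_1\inv\,b_1\cdots b_{l-1}\,\delta_l\inv\,b_l,\qquad l\geq1. \]
Here the $\delta_i$ are shears, and the $b_i$ are couplings: $b_l$ from $E$ to $C$, $b_0$ from $C$ to $E$,
and the others from $C$ to $C$.
Multiplying matrices, we get a function $\w(\xi)$ for $\xi\neq0$,
with $\w(\mu\xi)=\mu^m\w(\xi)$ for real $\mu\ne0$ and with $\w(\nu)=0$.
Multiplying model operators, we get operators $R_\w(\eta)$, $\eta\in SV'$.
By Proposition~\ref{prop:red}, $R_\w(\eta)\in\T_0\otimes\End E$ and $\widehat{R_\w(\eta)}=\w(\eta+\tau\nu)$.

Fix a symbol $p$ on $E$, not necessarily elliptic, with its operators $G=G(\eta)$.
Let $\I$ be the space of all pairs $(s,Q)$, Hermitian or not, that satisfy \eqref{eq:formal} and $s(\nu)=0$.
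It is a Banach space with the supremum norm. By \eqref{eq:G0} every word defines an element
\[ [\w]=(\w|_{SV},\ G^*R_\w G)\in\I. \]

\begin{prop}\label{prop:dense}
Finite sums of the elements $[\w]$ are dense in $\I$.
\end{prop}

\sub{An algebra at a boundary point.}
Fix $y\in Y$ and let $S=SV'_y$. Put
\[ \B_\pm=\{R\in C(S,\T_0):\ \widehat R(-\eta,-\tau)=\pm\widehat R(\eta,\tau)\}. \]
Consider the functions $q(\eta)R(\eta)$ on $S$, where $q$ is a scalar form of degree $m$
and $R(\eta)$ is a matrix entry, in an orthonormal basis of $C_y$, of the inverse model operator of a shear.
They lie in $\B_+$. Let $\A$ be the closed algebra they generate.
The inverse model operators are self-adjoint, so $\A$ is a $C^*$-algebra.

\begin{lem}\label{lem:SW}
$\A=\B_+$.
\end{lem}

\begin{proof}
The functions with compact values form an ideal of $\B_+$.
The quotient is $C_0(O)$, where $O=(S\times\R)/\{\pm1\}$.
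So $\B_+$ is of type~I, and its irreducible representations are the points of $O$
and the evaluations $\pi_\eta$, $\eta\in S$.
We use Kaplansky's Stone--Weierstrass theorem \cite[11.1.6]{Di}:
a $C^*$-subalgebra of a type~I algebra is the whole algebra if the irreducible representations
remain non-zero, irreducible, and pairwise inequivalent on it.

1. \emph{The image of $\A$ in $C_0(O)$ is everything.}
It contains the functions
\[ q(\eta)\big(1+(\tau+\lambda(\eta))^2\big)^{-(m-k)} \]
for all forms $q$ of degree $2(m-k)$ and all real linear forms $\lambda$.
For even $m$ these come from the generators.
For odd $m$ they come from linear combinations of generators,
since the entries of $c(\xi)$ span all linear forms.
These functions have no common zero.
If they do not separate $(\eta,\tau)$ and $(\eta',\tau')$, then varying $q$ gives $\eta'=\pm\eta$.
We may assume $\eta'=\eta$, and then varying $\lambda$ gives $\tau'=\tau$.
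The commutative Stone--Weierstrass theorem applies.

2. \emph{$\pi_\eta$ is irreducible on $\A$.}
Let $B$ be a bounded operator on $H$ commuting with $\pi_\eta(\A)$.
The model operators of the shears at $\eta$ are $a(\eta+(D+\lambda)\nu)$, $\lambda\in\R$,
where $a$ is the polynomial of $\delta_0$. They have a common domain $\D$.
The operator $B\otimes1$ commutes with their inverses, so it preserves $\D$ and commutes with them on $\D$.
The coefficient of $\lambda^{m-1}$ is $m\sigma D$ plus a constant matrix.
Hence $B\otimes1$ commutes with $D$ on $\D$.

The space $\{u:u\otimes C_y\subset\D\}$ is $H^m\cap H_0^{m-k}$.
It is preserved by $B$ and is dense in $H^1_0$. For $u$ in this space
\[ \rho B(1+\partial_t)u=Bu=B\rho(1+\partial_t)u. \]
So $B$ commutes with $\rho$. The same holds for $B^*$.
The unilateral shift is irreducible, so $B$ is a scalar.

3. \emph{$\pi_\eta$ and $\pi_{\eta'}$ are inequivalent on $\A$ for $\eta'\neq\eta$.}
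If $\eta'\neq-\eta$, step 1 gives $R\in\A$ with $R(\eta)$ compact and $R(\eta')$ not compact.
If $\eta'=-\eta$, step 1 gives $R\in\A$ with $\widehat R(\eta,\tau)=-2(1+i\tau)\inv$.
Modulo compact operators, $1+R(\eta)$ is the shift and $1+R(-\eta)$ is its adjoint.
Their indices differ.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Sums of words form a $C(Z)$-module.
The norm of an element of $\I$ over a point $z\in Z$ is upper semicontinuous in $z$.
By a partition of unity, it suffices to approximate over one point.
We take the couplings at that point to be scalar forms times matrix units.

Let $z\notin Y$. Then the forms are arbitrary.
On $SV_z$ the inverse of the polynomial of $\delta_0$ is $1$ for even $m$ and $c(\xi)$ for odd $m$.
So words of length $l$ span all matrix forms of degree $m(l+1)$, respectively $m(l+1)+l$.
As $l$ varies, these give all polynomial functions on the sphere with the parity of $m$.
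The Weierstrass theorem finishes this case.

Let $y\in Y$. The closed span of the functions $R_\w$ on $S$ contains $q\A\otimes\End E_y$
for every form $q$ of degree $m$.
Write $|\eta|^{2m}=\sum q_i^2$ with such forms, and let $\epsilon$ be the sign of $(-1)^m$.
Every $R\in\B_\epsilon$ equals $\sum q_i(q_iR)$, with $q_iR\in\B_+$.
By Lemma~\ref{lem:SW} the closed span contains $\B_\epsilon\otimes\End E_y$.

Now let $(s,Q)\in\I$. Over $y$ the norm of $Q$ controls the norm of $s$,
so it remains to approximate $Q$ by $G^*RG$ with $R\in\B_\epsilon\otimes\End E_y$.
Since $\widehat Q$ vanishes at $\tau=\infty$, we may subtract $T((1-\chi)\widehat Q)\oplus0$
for a wide even cut-off function $\chi(\tau)$, and assume that $s$ vanishes near $\pm\nu$. Put
\[ R_1(\eta)=T\big((\cos\theta)^{-m}s(\eta\cos\theta+\nu\sin\theta)\big). \]
Then $R_1\in\B_\epsilon\otimes\End E_y$, and $Q-G^*R_1G$ has compact values.
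Since $G(\eta)^*$ has dense range, every compact operator is a limit of operators $G(\eta)^*R_2G(\eta)$
with $R_2$ of finite rank. A partition of unity on $S$ makes this approximation uniform in $\eta$.
\end{proof}

\section{From formal symbols to polynomial symbols}\label{sec:lin}

\begin{thm}\label{thm:lin}
The map $F$ from elliptic symbols to elliptic formal symbols is a stable bijection.
\end{thm}

\begin{proof}
We verify $(*)$. Let $f$ be an elliptic formal symbol with $f|_{X_0}=F(p_0)$.

1. By Lemma~\ref{lem:coord}, a symbol with the normal data of $f$ is a pair $(a,\beta)$
subject only to affine conditions.
Tietze's theorem, applied first over $Y$ and then over $Z$, extends $p_0$ to such a symbol $p=(a,\LL)$ over $X$.
It need not be elliptic.
The difference $F(p)-f$ is a Hermitian element of $\I$ vanishing over $X_0$.

Write $F(p)-f=f_1+f_1^*$. In the self-adjoint case take for $f_1$ half of the difference.
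In the graded case take its block from degree $0$ to degree $1$.
By Proposition~\ref{prop:dense} there is a sum of words $\w$ with $[\w]$ as close to $f_1$ as we please.
In the graded case, composing with the grading projections, we may assume that every word maps $E^0$ to $E^1$.
Since $f_1$ is small near $X_0$, we may multiply the two outer couplings of every word
by a cut-off function on $X$ and assume that they vanish over $X_0$.
We choose $\w$ so that the segment from $f$ to
\[ f'=F(p)-[\w]-[\w]^* \]
consists of elliptic formal symbols.

2. For a single word, let $\Theta$ be the upper bidiagonal matrix with diagonal $\delta_1,\dots,\delta_l$
and superdiagonal $-b_1,\dots,-b_{l-1}$.
The upper right entry of $\Theta\inv$ is $\delta_1\inv b_1\cdots\delta_l\inv$.
For the sum $\w$ take the direct sum of these matrices. We obtain
\[ \w=b'\,\Theta\inv b'', \]
both for matrices and for model operators.
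Here $\Theta$ is triangular on $C^N$, with shears on the diagonal and couplings above it,
and $b'$, $b''$ are couplings vanishing over $X_0$. Put
\[ d=\begin{pmatrix}0&\Theta^*\\ \Theta&0\end{pmatrix},\qquad
   b=\begin{pmatrix}b'^{\,*}\\ b''\end{pmatrix},\qquad\text{so that}\quad b^*d\inv b=\w+\w^*. \]
Give $d$ the boundary condition $\LL_d$ of $N\delta$.
Couplings do not enter Green's form, so $d$ is a symbol.
It is elliptic because $\Theta$ is triangular.
Scaling the couplings in $\Theta$ and the shear parameters to zero gives $d\simeq N\delta$.

3. For the same reason
\[ \widetilde p=\left(\begin{pmatrix}a&b^*\\ b&d\end{pmatrix},\ \LL\oplus\LL_d\right) \]
is a symbol of order $m$. In the graded case it is off-diagonal.
By \eqref{eq:pert},
\[ F(\widetilde p)=\begin{pmatrix}F(p)&\mathbf b^*\\ \mathbf b&F(d)\end{pmatrix},\qquad
   \mathbf b=(b|_{SV},\ G_d^*\,b\,G). \]
By Proposition~\ref{prop:red}, $G_dQ_d\inv G_d^*$ is the inverse model operator of $d$.
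Hence $\mathbf b^*F(d)\inv\mathbf b=[\w]+[\w]^*$, and the Schur complement of $F(d)$ is $f'$.
The formal symbols
\[ \begin{pmatrix}f'+\mu^2\,\mathbf b^*F(d)\inv\mathbf b&\mu\mathbf b^*\\ \mu\mathbf b&F(d)\end{pmatrix},
   \qquad 0\leq\mu\leq1, \]
all have the Schur complement $f'$, so they are elliptic.
Thus $\widetilde p$ is elliptic by Proposition~\ref{prop:red}, and
$F(\widetilde p)\simeq f'\oplus F(d)\simeq f\oplus N\delta$.
Over $X_0$ we have $\widetilde p=p_0\oplus d\simeq p_0\oplus N\delta$.
\end{proof}

\section{Continuous symbols}\label{sec:cont}

We now replace the operators $Q$ by finite-dimensional data.

\sub{A reference operator.}
To normal data we attach an invertible self-adjoint section $Q_*$ of $\T_\bullet$ over $Y$
with $\widehat Q_*(\infty)=J$.
In the self-adjoint case put $Q_*=J\oplus1_\Lambda$.

In the graded case $Q_*$ has to be off-diagonal.
Let $\pr_L$ denote the orthogonal projection onto a subbundle $L$. For $j<k$ the map
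\[ U_j\colon(H\otimes E)\oplus L_j\to H\otimes E,\qquad
   U_j(w,v)=w-2(\rho\otimes\pr_{L_j})w+\varphi\otimes v, \]
is unitary. Composing these maps gives a unitary $U\colon(H\otimes E)\oplus\Lambda\to H\otimes E$ with
\begin{equation}\label{eq:U}
 \widehat U=\widehat U_0\cdots\widehat U_{k-1},\qquad \widehat U_j=\exp\big(i(\pi-2\theta)\pr_{L_j}\big).
\end{equation}
Put $Q_*=U^*JU$. In both cases define
\[ \omega(\theta)=(\psi_\theta^*)\inv\,\widehat Q_*\,\psi_\theta\inv. \]
In the self-adjoint case, and whenever $\Lambda=0$, we have
\begin{equation}\label{eq:omega}
 \omega=\sigma\ \text{ for even }m,\qquad \omega=J\cos\theta+\sigma\sin\theta\ \text{ for odd }m.
\end{equation}

\sub{Continuous and extended symbols.}
A \emph{continuous symbol} consists of normal data and an invertible Hermitian section $s$ of $\End E$
over $\Sigma$ such that
\[ s(-\xi)=(-1)^ms(\xi),\qquad s(\e\cos\theta+\nu\sin\theta)=\omega(\theta)\quad(|\theta|\leq\pi/2). \]
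An \emph{extended symbol} is a continuous symbol together with an invertible self-adjoint section $Q$
of $\T_\bullet$ over $S_+$ that satisfies \eqref{eq:formal} for all $\eta\in S_+$ and has $Q(\e)=Q_*$.
Restricting $s$ to $SV$ and $Q$ to $SV'$ gives an elliptic formal symbol.

By Proposition~\ref{prop:dirac} every Dirac triple defines an extended symbol.
This defines the extended symbol $\delta$ for odd $m$. For even $m$ it is $s=Q=\smatr{0&1\\1&0}$.

\begin{prop}\label{prop:cont}
The maps from extended symbols to continuous symbols and to elliptic formal symbols are stable bijections.
\end{prop}

\begin{proof}
We verify $(*)$ for both maps.
Let $\mathcal C$ be the $C^*$-algebra of sections of $\T_\bullet$ over $SV'$.
The bundle $S_+$ is the fiberwise cone over $SV'$ with vertex $\e$.
So a section over $S_+$ with $Q(\e)=Q_*$ is a path in $\mathcal C$ ending at $Q_*$.

1. A continuous symbol, together with $Q$ over $X_0$, gives a path of invertible self-adjoint elements
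in the quotient of $\mathcal C$ by the compact-valued sections vanishing over $X_0$.
Lift it by Lemma~\ref{lem:lift}, starting from $Q_*$. This proves the first claim.

2. Let $(s,Q)$ be an elliptic formal symbol. An extension of it is the same as a path from $Q$ to $Q_*$
through invertible self-adjoint elements whose symbol at $\tau=\infty$ is $J$.
Indeed, \eqref{eq:formal} then defines $s$ on the rest of $\Sigma$.
Suppose that such a path is given over $X_0$.
Let $I\subset\mathcal C$ be the ideal of sections that vanish over $X_0$ and have zero symbol at $\tau=\infty$.
Lemma~\ref{lem:lift} for $\mathcal C\to\mathcal C/I$ extends the given path
to a path from $Q$ to some $Q'$ with $Q'-Q_*\in I$.

Let $J_\delta$ be the reference operator of $\delta$.
We claim that, for large $N$, the elements $Q'\oplus NJ_\delta$ and $Q_*\oplus NJ_\delta$
are joined by a path of invertible self-adjoint elements that is constant modulo the corresponding ideal.

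The algebra $\mathcal C$ is the endomorphism algebra of a finitely generated projective Hilbert module
over $C(SV')\otimes\T$; the summand $\Lambda$ corresponds to a rank one projection in $\T$.
The ideal $I$ is induced by
\[ I_0=C_0(SV'|_{X\setminus X_0})\otimes\T_0. \]
The tensor product of $\T_0$ with any $C^*$-algebra has zero $K$-theory \cite{Cu}.

In the self-adjoint case, add a module with an invertible Hermitian form
so that $Q_*$ becomes congruent to $1_l\oplus(-1_l)$ on a free module.
Then $Q'$ deforms to $\sign Q'$, whose positive projection differs from $1_l\oplus0_l$ by a matrix over $I_0$.
As $K_0(I_0)=0$, after increasing $l$ these projections are joined by a path that is constant modulo $I_0$.
In the graded case, arrange in the same way that the block of $Q_*$ from degree $0$ to degree $1$ is $1_l$,
and use $K_1(I_0)=0$.
The added form is congruent to a direct summand of a multiple of $J_\delta$,
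because both eigenbundles of $J_\delta$ have positive rank.
Adding the complementary summand proves the claim.

Take the direct sum of the path from $Q$ to $Q'$ with the path of $N\delta$,
and continue by the path from the claim.
This is an extension of $(s,Q)\oplus N\delta$.
Over $X_0$ it is a reparametrization of the given extension plus $N\delta$.
\end{proof}

Proposition~\ref{prop:symb}, Theorem~\ref{thm:lin}, and Proposition~\ref{prop:cont} give the following.

\begin{thm}\label{thm:h}
After stabilization by $\delta$, homotopy classes of families of elliptic problems of order $m$ on $E$
correspond bijectively to homotopy classes of continuous symbols on $E$.
The correspondence respects direct sums, unitary isomorphisms,
and the isomorphism classes of $L_0,\dots,L_{k-1}$.
\end{thm}

\section{Reduction to Dirac problems}\label{sec:A}

By an \emph{odd symbol} on $\Sigma$ we mean an invertible Hermitian section with $s(-\xi)=-s(\xi)$.
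No normal data are included. A Dirac triple defines the odd symbol $s(\xi+\mu\e)=c(\xi)+\mu J$.

\begin{prop}\label{prop:cl}
The maps from Dirac triples to odd symbols on $\Sigma$ and to continuous symbols of order one
are stable bijections.
\end{prop}

\begin{proof}
The Clifford module of $\delta$ over $V\oplus\R\e$ admits the further generator $\smatr{0&-i\\i&0}$,
which also anticommutes with the grading. So it is faithful in the sense of Appendix~\ref{app:cl}.

Let $s$ be an odd symbol that comes from a Dirac triple over $X_0$.
Apply Proposition~\ref{prop:karoubi} to $0\subset V|_Y\oplus\R\e$ over the pair $(Y,X_0\times\pM)$.
Extend the resulting homotopy to $\Sigma$, keeping it constant over $X_0$, by Lemma~\ref{lem:lift}.
Then apply Proposition~\ref{prop:karoubi} to $0\subset V$ over $(Z,\,Y\cup(X_0\times M))$.
The result comes from a Dirac triple, so $(*)$ holds for the first map.

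Now let $s$ be a continuous symbol of order one that comes from a Dirac triple over $X_0$.
Extend $|\sigma|^{-1/2}$ to a positive endomorphism $h$ of $E$, equal to $1$ over $X_0$.
For $0\leq\mu\leq1$ replace $s$ by $h^\mu sh^\mu$ and $L_0$ by $h^{-\mu}L_0$.
Over $Y$ the endomorphism $h$ commutes with $\sigma$, so $\Gamma$ becomes $h^{-\mu}\Gamma h^\mu$
and $J$ becomes $h^\mu Jh^\mu$. Thus we have a homotopy of continuous symbols.
At its end $\sigma$ and $J$ are anticommuting Hermitian involutions.
By \eqref{eq:omega}, $s$ is then a Clifford multiplication on the plane $\R\nu\oplus\R\e$.
Repeat the previous argument with this plane in place of $0$ in the first step.
The homotopy is constant on the plane, so it consists of continuous symbols.
\end{proof}

\begin{thm}\label{thm:A}
For every family $\gamma$ of first order elliptic problems there is $N$ such that
$\gamma\oplus N\delta$ is homotopic to a family of Dirac problems.
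Two families of Dirac problems that are stably homotopic are stably homotopic through Dirac problems.
\end{thm}

\begin{proof}
Proposition~\ref{prop:dirac} maps Dirac triples to extended symbols.
The composition with the map to continuous symbols is a stable bijection by Proposition~\ref{prop:cl}.
By Proposition~\ref{prop:cont}, so is the composition with the map to elliptic formal symbols.
By Proposition~\ref{prop:dirac}, this last composition is the inclusion of Dirac triples into elliptic symbols,
followed by $F$. By Theorem~\ref{thm:lin} the inclusion is a stable bijection.
Proposition~\ref{prop:symb} transfers this from symbols to problems.
\end{proof}

\section{Classification}\label{sec:class}

\begin{lem}\label{lem:triples}
Homotopic Dirac triples are isomorphic. Every Dirac triple is a direct summand of a multiple of $\delta$.
\end{lem}

\begin{proof}
A morphism of triples is a bundle map commuting with $c$ over $Z$, with $J$ over $Y$, and with the grading if any.
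A morphism given over a closed set $Z_0\subset Z$ extends to $Z$.
Indeed, extend it from $Z_0\cap Y$ to $Y$ and average over the Pin group of $V|_Y\oplus\R\e$;
then extend from $Z_0\cup Y$ to $Z$ and average over the Pin group of $V$.
Applying this over $X\times[0,1]$, we see that the isomorphism class is locally constant along a homotopy.
Since $\delta$ is faithful, for each point there is a morphism into a multiple of $\delta$
that is injective near that point.
Finitely many of them give an embedding. Polar decomposition makes it isometric.
\end{proof}

We shall also use a standard fact about subbundles. Isomorphic subbundles $L,L'\subset E$ are homotopic
in $E\oplus E'$ if $E'$ contains a copy of $L$: rotate both onto that copy.
Every bundle over a compact space embeds in a multiple of any bundle of positive rank.

\sub{Self-adjoint problems.}

\begin{thm}\label{thm:B}
Families $\gamma$ of self-adjoint elliptic problems of order $m$ have an additive invariant
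$\kappa(\gamma)\in\K_m$ with the following properties.
\begin{enumerate}
\item Two families are stably equivalent if and only if they have the same $\kappa$
and isomorphic bundles $L_0,\dots,L_{k-1}$ over $Y$.
\item Given $\mu\in\K_m$ and arbitrary bundles $L_0,\dots,L_{k-1}$ over $Y$,
there is a family with these bundles and with $\kappa=\mu+N\kappa(\delta)$ for some $N$.
\end{enumerate}
In particular, $\Ell\sa_m(X,M)\cong\K_m\oplus K^0(Y)^{k}$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:h} it suffices to prove this for continuous symbols.
If $\gamma\oplus N\delta$ corresponds to the continuous symbol $s$, we then put $\kappa(\gamma)=\kappa(s)-N\kappa(\delta)$.

By \eqref{eq:omega}, $\omega$ does not involve $L_0,\dots,L_{k-1}$.
So a continuous symbol consists of $k$ arbitrary subbundles of $E|_Y$ and, independently, of the remaining data.
For $\delta$ these subbundles are zero. By the fact above, after stabilization they can be prescribed arbitrarily,
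and they are determined up to homotopy by their isomorphism classes.

For odd $m$ the remaining data $(\sigma,L_k,s)$ form a continuous symbol of order one.
By Proposition~\ref{prop:cl}, after adding some $N\delta$ it is homotopic to the symbol of a Dirac triple.
Define $\kappa$ as the class of that triple minus $N[\delta]$.
By Lemma~\ref{lem:triples}, two triples have the same class in $\Dir\sa(X,M)$
exactly when they are stably equivalent, and every class has the form $[\text{triple}]-N[\delta]$.
With Proposition~\ref{prop:cl}, this shows that $\kappa$ is well defined and has both properties.

For even $m$ the remaining data are an invertible Hermitian section $s$ over $\widehat P$.
Up to homotopy this is an arbitrary subbundle $E^+$ of the lift of $E$ to $\widehat P$,
namely the positive spectral subbundle of $s$. Put $\kappa=([E],[E^+])$.
The symbol $\delta$ corresponds to $\CC\subset\CC^2$.
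If two values of $\kappa$ agree, then after stabilization the bundles $E$ can be identified
and the bundles $E^+$ are isomorphic. After further stabilization they are homotopic.
For the second property write $\mu=([E_1]-N_1,\,[E_2]-N_2)$.
For large $N$ the bundle $E_2\oplus\CC^{N-N_2}$ embeds in the lift of $E_1\oplus\CC^{2N-N_1}$.
This realizes $\mu+N\kappa(\delta)$.
\end{proof}

\sub{General problems.}

\begin{thm}\label{thm:C}
The group $\Ell\gr_m(X,M)$ is isomorphic to $\Dir\gr(X,M)\oplus K^0(Y)^{m-1}$ for odd $m$,
and to $K^0(Z)\oplus K^0(P\to Z)\oplus K^0(Y)^{m-1}$ for even $m$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:h} we have to compute the Grothendieck group of graded continuous symbols.
Write $s^+$, $\omega^+$ for the blocks acting from $E^0$ to $E^1$.
Graded normal data consist of $\sigma$ and $m$ arbitrary subbundles:
$L_j^0\subset E^0$ and $L_j^1\subset E^1$ for $j<k$, and also $L_k^0\subset E^0$ if $m$ is odd.
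Single out one of them: $L=L_0^0$ for even $m$, and $L=L_k^0$ for odd $m$. Let
\[ B_L(\theta)=\exp\big(i(\pi/2-\theta)(2\pr_L-1)\big),\qquad|\theta|\leq\pi/2, \]
be Bott's path from $-1$ to $1$ in the automorphisms of $E^0|_Y$.

1. \emph{We may replace $\omega^+$ by a path $\alpha B_L\alpha'$,
where the paths of isomorphisms $\alpha$, $\alpha'$ depend only on $\sigma$ and the other $m-1$ subbundles.}
For even $m$ the path $\omega^+$ already has this form, by \eqref{eq:U} and $\omega=\widehat U^*\sigma\widehat U$.
For odd $m$ we have $\omega=v^*Jv$ with $v=\widehat U\psi_\theta\inv$.
Deform $v$ to $\psi_\theta\inv\widehat U$ through $\psi_{\mu\theta}\inv\widehat U\psi_{(1-\mu)\theta}\inv$.
This turns $\omega$ into
\[ \widehat U^*\,\sigma\exp\big(i(\pi/2-\theta)\Gamma\big)\,\widehat U. \]
In its block from $E^0$ to $E^1$, deform $\Gamma|_{E^0}$ linearly to $2\pr_L-1$.
Both homotopies fix the end points, are canonical, and respect direct sums.
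By Lemma~\ref{lem:lift}, applied to symbols and to homotopies between them,
the replacement does not change the monoid of homotopy classes of continuous symbols.

2. Call a \emph{free symbol} an isomorphism $s^+\colon E^0\to E^1$ over $\Sigma$ with the parity of $m$,
together with the $m-1$ subbundles other than $L$. Here $\sigma=s(\nu)$.
For a free symbol,
\[ \alpha(\theta)\inv\,s^+(\e\cos\theta+\nu\sin\theta)\,\alpha'(\theta)\inv \]
is a path from $-1$ to $1$. Continuous symbols are exactly the free symbols for which this path is some $B_L$.

\emph{The inclusion of continuous symbols into free symbols induces an isomorphism of Grothendieck groups.}
Choose a continuous symbol $\varepsilon$ for which both $L$ and $E^0/L$ have positive rank.
For odd $m$ take $\varepsilon=\delta$.
For even $m$ take $E^0=E^1=\CC^2$, $s^+=1$, $L_0^0=L_0^1=\CC\oplus0$, and $L_j=0$ for $0<j<k$.

A path from $-1$ to $1$ is the same as a graded odd symbol on $E^0\oplus E^0$
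over the unit circle of $\R\nu\oplus\R\e$, equal to $\smatr{0&1\\1&0}$ at $\nu$.
It is a Clifford multiplication exactly when the path is some $B_L$, and the one given by $\varepsilon$ is faithful.
Apply Proposition~\ref{prop:karoubi} to $\R\nu\subset\R\nu\oplus\R\e$ over $(Y,X_0\times\pM)$.
The resulting homotopy does not change $\sigma$, $\alpha$, $\alpha'$, and it extends to $\Sigma$ by Lemma~\ref{lem:lift}.
So the inclusion satisfies $(*)$ with $\varepsilon$ in place of $\delta$, which proves the assertion.

3. The $m-1$ subbundles of a free symbol are independent of $s^+$.
As in the previous proof, they contribute the direct summand $K^0(Y)^{m-1}$.
For odd $m$ the isomorphisms $s^+$ contribute $\Dir\gr(X,M)$,
by Proposition~\ref{prop:cl} and Lemma~\ref{lem:triples}.
For even $m$ we have triples $(E^0,E^1,s^+)$, where $s^+$ is an isomorphism of the lifts to $P$.
The triples $(E,E,1)$ generate a copy of $K^0(Z)$, which is split off by the class $[E^0]$.
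The quotient is the standard description of $K^0(P\to Z)$ by triples \cite[II.2]{K2}.
\end{proof}

\section{Computations and examples}\label{sec:ex}

\begin{prop}\label{prop:spin}
Let $M$ be a spin$^c$ manifold. Then
\[ \Dir\sa(X,M)\cong\begin{cases}K^0(X\times M)\oplus K^0(X\times\pM),&n\text{ even},\\
   K^0\big(X\times(M\cup_{\pM}M)\big),&n\text{ odd}.\end{cases} \]
For $\Dir\gr(X,M)$ the two answers are interchanged.
\end{prop}

\begin{proof}
Let $\mathbb S$ be the spinor bundle.
For even $n$ a Clifford module is $\mathbb S\otimes W$,
and $J$ is the chirality operator tensored with a Hermitian involution of $W|_Y$.
So triples are pairs consisting of a bundle $W$ over $Z$ and a subbundle of $W|_Y$.
By the facts at the beginning of Section~\ref{sec:class}, their Grothendieck group is $K^0(Z)\oplus K^0(Y)$.

For odd $n$ a Clifford module is $\mathbb S\otimes(W_+\oplus W_-)$, with opposite actions on the two summands.
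The involution $J$ is then given by a unitary isomorphism $W_+|_Y\to W_-|_Y$.
So triples are bundles over $X$ times the double of $M$.

A grading is one more Clifford generator. Hence graded triples are ungraded triples for $V\oplus\R$.
\end{proof}

On an oriented surface a Dirac triple is determined by its negative chiral bundle
and by the restriction of $J$ to it.
Up to sign, this restriction is the automorphism $T$ of \cite{P2}.
This gives the coordinates $[\mathcal E^-]$ and $[\mathcal F]$ mentioned in the Introduction.

\sub{Closed manifolds.}
If $\pM$ is empty, formal symbols depend only on the parity of $m$.
By Theorem~\ref{thm:lin}, multiplication of symbols by $|\xi|^2$ is then a stable bijection
from order $m$ to order $m+2$.
So, after stabilization and up to lower order terms, every elliptic differential operator is homotopic
to a power of the Laplacian times a Dirac operator or times an elliptic operator of order two.

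\sub{Stabilization is necessary.}
On the flat $3$-torus consider the self-adjoint symbol $a(\xi)=\sum\xi_jS_j$,
where $S_j$ are the spin matrices of spin $l-\frac12$ on $\CC^{2l}$.
On the unit sphere its eigenvalues are $\pm\frac12,\dots,\pm(l-\frac12)$.
With a suitable orientation, the eigenline of the eigenvalue $\mu$ has Chern number $2\mu$.
So the positive spectral bundle has Chern number $l^2$.
For a Dirac symbol of rank $2l'$ this number is at most $l'$ in absolute value, and for $\delta$ it is zero.
Hence for $l\geq2$ the symbol $a$ is not homotopic to a Dirac symbol,
and the rank of $N\delta$ in Theorem~\ref{thm:A} must be at least $2l^2-2l$.

\sub{Differential homotopy is finer than pseudo-differential homotopy.}
On the flat $n$-torus consider the self-adjoint operators
\[ A=dd^*-d^*d,\qquad A'=\operatorname{diag}(\Delta,-\Delta,\dots,-\Delta) \]
on complex $1$-forms, where $\Delta\geq0$.
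Their positive spectral bundles are the complexified tautological line bundle over $\R P^{n-1}$
and the trivial line bundle. These become isomorphic on the cosphere bundle.
So $A$ and $A'$ are stably homotopic through self-adjoint elliptic pseudo-differential operators.
In $K^0(\R P^{n-1})$ the difference of the two bundles has order $2^{\lfloor(n-1)/2\rfloor}$ \cite{Ad}.
By Theorem~\ref{thm:B}, the sums of $l$ copies of $A$ and of $A'$ are stably equivalent
as self-adjoint differential operators if and only if $2^{\lfloor(n-1)/2\rfloor}$ divides $l$.

\appendix
\section*{Appendices}

\section{Lifting of paths}\label{app:lift}

\begin{lem}\label{lem:lift}
Let $\A\to\A'$ be a surjection of unital $C^*$-algebras, equivariant for finitely many
commuting involutive $*$-automorphisms $\alpha_i$. Fix signs $\epsilon_i$.
Call an element $a$ admissible if it is invertible, self-adjoint, and $\alpha_i(a)=\epsilon_ia$ for all $i$.
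Then every path of admissible elements of $\A'$ lifts to such a path in $\A$,
starting at any prescribed admissible lift of its initial point.
\end{lem}

\begin{proof}
After subdividing the interval, we may assume that $a_0\inv a_\mu$ stays close to $1$.
The elements $h_\mu=\frac12\log(a_0\inv a_\mu)$ are invariant, and $h_\mu^*a_0=a_0h_\mu$.
Hence $a_\mu=\exp(h_\mu)^*a_0\exp(h_\mu)$.
Lift $h_\mu$ to a path starting at $0$, average it over the automorphisms,
and use the same formula in $\A$.
\end{proof}

The automorphisms we use are the antipodal map, the grading, and conjugations by Clifford generators.
For the restriction of sections to a closed invariant subset, the lemma is a homotopy extension property.

\section{Odd symbols and Clifford modules}\label{app:cl}

Let $V_1$ be a Euclidean bundle over a compact space $W$.
An \emph{odd symbol} on $V_1$ is an invertible Hermitian section $s$ of $\End E$ over $SV_1$
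with $s(-\xi)=-s(\xi)$, off-diagonal in the graded case.
It is \emph{Clifford} if it is the restriction of a Clifford multiplication.
A Clifford module is \emph{faithful} if each fiber contains every irreducible module (graded, in the graded case).
Faithfulness survives restriction to subbundles of $V_1$.
A module of positive rank that admits one more generator is faithful.
Every module is a summand of a multiple of a faithful one, as in Lemma~\ref{lem:triples}.

\sub{Karoubi's theorem.}
Let $(E,c)$ be a bundle of Clifford modules over $\R^j$.
A \emph{mass} is a Hermitian involution $J$ anticommuting with $c$, and with the grading if any.
It defines $s_J(\xi,\mu)=c(\xi)+\mu J$ on the upper hemisphere $S^j_+\subset\R^j\oplus\R$.

For a compact pair $(W,W_0)$ there is an Abelian group $K_{(j)}(W,W_0)$
whose elements are classes $[E,J_1,J_2]$, where $J_1$, $J_2$ are masses equal over $W_0$.
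Addition is direct sum, and exchanging the masses gives the inverse.
A class is zero if and only if $J_1\oplus J'$ and $J_2\oplus J'$ are homotopic relative to $W_0$
for some module with a mass $J'$.
The substitution $J\mapsto s_J$ induces an isomorphism
\begin{equation}\label{eq:kar}
 K_{(j)}(W,W_0)\longrightarrow K_{(0)}\big(W\times S^j_+,\ (W\times S^{j-1})\cup(W_0\times S^j_+)\big).
\end{equation}
This is the fundamental theorem of \cite{K1} and \cite[III.4--III.5]{K2}, applied $j$ times.
In the graded case the grading is one more Clifford generator, present on both sides.

\begin{prop}\label{prop:karoubi}
Let $(W,W_0)$ be a compact pair, $V_0\subset V_1$ Euclidean bundles over $W$,
and $\varepsilon$ a faithful Clifford symbol on $V_1$.
Let $s$ be an odd symbol on $V_1$ that is Clifford on $V_0$ and is Clifford over $W_0$.
Then, for some $N$, the symbol $s\oplus N\varepsilon$ is homotopic to a Clifford symbol
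by a homotopy that is constant on $SV_0$ and over $W_0$.
\end{prop}

\begin{proof}
Deforming $s$ to $\sign s$, we may assume $s^2=1$.

1. The statement is local in $W$. Given a finite closed cover, treat its members one at a time,
add the treated ones to $W_0$, and extend each homotopy by Lemma~\ref{lem:lift}.
So we may assume that $V_0\subset V_1$ is a trivial pair.
By induction we may assume $V_0=\R^j$ and $V_1=\R^{j+1}$.
Then $s$ is determined by its restriction to $S^j_+$, and on the equator it is a Clifford multiplication $c$.

The module $(E,c)$ has a mass at every point of $W$.
This is automatic if the number of generators, counting the grading, is even.
Otherwise there are two irreducible modules, and a mass exists when their multiplicities agree.
By \cite{ABS}, the difference of the multiplicities is the obstruction to extending $c$
invertibly from $S^{j-1}$ to a ball. It vanishes, since $s$ is such an extension.
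Module bundles are locally trivial. So, localizing once more, we may assume that $(E,c)$ has a mass $J_0$ over $W$.

2. Suppose that $s=s_{J_0}$ over $W_0$.
By the surjectivity of \eqref{eq:kar}, the class $[E,s,s_{J_0}]$ is the image of some $[E',J_1,J_2]$.
Hence there is an involution $s'$ on some bundle over $W\times S^j_+$ with
\[ s\oplus s_{J_2}\oplus s'\ \simeq\ s_{J_0}\oplus s_{J_1}\oplus s' \]
relative to the equator and to $W_0$.
By faithfulness, the involution $s'$ is a summand of a multiple of the involution $\varepsilon$ over $W\times S^j_+$.
Adding the complement, we may assume that $s'$ is such a multiple.
Now add to both sides a Clifford symbol complementary to $s_{J_2}$ in a multiple of $\varepsilon$.
The left side becomes $s\oplus N\varepsilon$, and the right side is Clifford.

3. In general, $s=s_J$ over $W_0$ for a mass $J$ defined over $W_0$.
By step 2 with $W_0$ empty, after stabilization $s\simeq s_{J'}$ relative to the equator,
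for a mass $J'$ over $W$.
So $[E,J,J']\in K_{(j)}(W_0,\emptyset)$ has zero image under \eqref{eq:kar}, and it vanishes by injectivity.
Thus $J$ and $J'|_{W_0}$ are homotopic after adding a multiple of $\varepsilon$.
By Lemma~\ref{lem:lift} the stabilized $J$ extends to a mass over $W$.
Take this extension as $J_0$ and apply step 2.
\end{proof}

\end{document}
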